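\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the 8-flow theorem for\\
cyclically 5-edge-connected cubic signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2023, DeVos, Nurse, and \v S\'amal proved that every flow-admissible,
cyclically 5-edge-connected cubic signed graph has a nowhere-zero 8-flow.
We give a short proof that assumes only Menger's theorem and Tutte's
perfect matching theorem.
\end{abstract}

\section{Introduction}

A \emph{signed graph} is a finite graph $G=(V,E)$ in which each edge $e$
carries a sign $\sigma(e)\in\{-1,1\}$. A cycle is \emph{negative} if it has
an odd number of negative edges, and \emph{positive} otherwise. If all its
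cycles are positive, then $G$ is \emph{balanced}.

Regard each edge as a pair of half-edges. Write $e_h$ for the edge
containing the half-edge $h$, and $H_v$ for the set of half-edges at the
vertex $v$. An \emph{orientation} gives each half-edge a value
$\tau(h)\in\{-1,1\}$, so that the halves of a positive edge have opposite
values and the halves of a negative edge have equal values. An oriented
signed graph is called \emph{bidirected}. A function $\phi$ from $E$ to an
abelian group has \emph{boundary}
\[
  \partial\phi(v)=\sum_{h\in H_v}\tau(h)\phi(e_h)\qquad(v\in V).
\]
It is a \emph{flow} if $\partial\phi=0$, and it is \emph{nowhere-zero} if it
vanishes on no edge. A \emph{$k$-flow} is an integer flow whose absolute
values are less than $k$. We call $G$ \emph{flow-admissible} if it has a
nowhere-zero integer flow.

Two operations will be used freely. To \emph{reverse} an edge $e$, negate
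$\phi(e)$ and both values of $\tau$ on $e$; this leaves $\partial\phi$
unchanged. To \emph{switch} at a vertex $v$, negate $\tau$ on $H_v$ and
update $\sigma$ accordingly; this negates $\partial\phi(v)$, and preserves
the other boundary values and the sign of every cycle. Switching at
suitable vertices of a balanced subgraph makes all of its edges positive.

\begin{conjecture}[Bouchet \cite{Bouchet}]
Every flow-admissible signed graph has a nowhere-zero $6$-flow.
\end{conjecture}

A graph is \emph{cyclically $5$-edge-connected} if every edge-cut with a
cycle on each side has at least five edges. Our purpose is to give a simple
proof of the following result.

\begin{theorem}[DeVos, Nurse, and \v S\'amal \cite{DNS}]\label{thm:main}
Every flow-admissible, cyclically $5$-edge-connected cubic signed graph has
a nowhere-zero $8$-flow.
\end{theorem}

The original proof selects a family of disjoint cycles subject to a parity
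constraint. This takes an analysis of unbalanced theta subgraphs, and a
theorem of Lu, Luo, and Zhang \cite{LLZ} is needed for graphs without two
disjoint negative cycles. The same authors later extended their result to
3-edge-connected graphs \cite{DNS3}.

There has been further progress. Nurse \cite{Nurse} improved the 8 in
Theorem~\ref{thm:main} to 6. For arbitrary flow-admissible signed graphs,
Han, Li, Luo, and Zhou \cite{HLLZ} obtained the bound 9. Echeverr\'ia and
Henderschedt \cite{EH} lowered this to 8 using Tutte's $f$-factor theorem,
and they report that their methods also give a three-page proof of the
3-edge-connected case. These three papers all start from the next theorem,
which settles the parity problem by a long structural induction.

\begin{theorem}[DeVos, Li, Lu, Luo, Zhang, and Zhang \cite{DLLLZZ}]
\label{thm:known}
Every flow-admissible signed graph has a nowhere-zero $\Z_6$-flow that takes
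an odd value on an even number of negative edges.
\end{theorem}

We do not use Theorem~\ref{thm:known}, or any other earlier result on flows.
Our proof is short because it makes no attempt to control this parity. When
the parity is wrong, we allow a boundary of $\pm2$ at one vertex and remove
it at the end. Fix a vertex $r$, the \emph{root}, and call a function $\phi$
from $E$ to $\Z$ or $\Z_6$ a \emph{near-flow} if
\[
  \partial\phi(r)\in\{0,2,-2\}
  \qquad\text{and}\qquad
  \partial\phi(v)=0\ \text{ for all } v\neq r .
\]
The removal is done by the following theorem, which is not restricted to
cubic graphs.

\begin{theorem}\label{thm:repair}
Let $G$ be a $3$-edge-connected, flow-admissible bidirected graph. If $G$
has an integer near-flow $\psi$ with $0<|\psi(e)|<k$ for every edge $e$,
then $G$ has a nowhere-zero $(k+2)$-flow.
\end{theorem}

\section{Outline}

The proof has three steps. In Section~\ref{sec:mod} we build a nowhere-zero
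$\Z_6$-near-flow. This is Seymour's construction from the 6-flow theorem
\cite{Seymour}, run with a prescribed boundary as in the work of Jaeger,
Linial, Payan, and Tarsi \cite{JLPT}. As in \cite{DNS}, we begin with a
negative cycle, which can absorb any boundary modulo 3. All later cycles are
chosen without looking at their signs.

In Section~\ref{sec:lift} a perfect matching turns this function into an
integer near-flow with values in $\{\pm1,\dots,\pm5\}$. For flows, such a
lifting and its parity count are due to Nurse \cite{Nurse}; matchings had
been used to lift $\Z_3$-flows in \cite{XZ,DNS}. Our version shares two
devices with \cite[Section~3]{EH}: positive edges are subdivided, and parity
absorbs a small error in Tutte's condition.

In Section~\ref{sec:repair} we prove Theorem~\ref{thm:repair} with a single
augmenting path. The path lies in the standard skew-symmetric digraph of a
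bidirected graph (see \cite{GK}). Trading the parity condition for a
boundary of $\pm2$, and then removing that boundary, is what we believe to
be new here. Section~\ref{sec:main} assembles the steps.

\section{Building a $\Z_6$-near-flow}\label{sec:mod}

Following \cite{DNS}, we use the term \emph{generalized cycle} for a
subgraph that is a cycle or a single vertex. The first two lemmas are known
(see \cite{Seymour} and \cite[Section~6]{DNS}), and we include their proofs.

\begin{lemma}\label{lem:list}
Every cycle $C_1$ of a $3$-edge-connected cubic graph $G$ extends to a list
$C_1,\dots,C_t$ of generalized cycles whose vertex sets partition $V$, such
that for each $k\ge2$ at least two edges join $C_k$ to
$C_1\cup\dots\cup C_{k-1}$.
\end{lemma}

\begin{proof}
Suppose that $C_1,\dots,C_{k-1}$ have been chosen and cover a set $U\neq V$.
The bridges of $G-U$ join its 2-edge-connected components (possibly single
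vertices) in a forest, so some such component $B$ meets at most one bridge.
As $G$ is 3-edge-connected, two edges join $B$ to $U$. If $B$ is a single
vertex, take $C_k=B$. Otherwise $B$ has minimum degree at least 2, so these
two edges have distinct ends $x,y$ in $B$. By Menger's theorem, $B$ contains
two edge-disjoint paths from $x$ to $y$. Since $G$ is cubic they form a
cycle, which we take as $C_k$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $C$ be a bidirected generalized cycle and let $b:V(C)\to\Z_3$. Suppose
that either $C$ is a negative cycle, or $C$ has no negative edge and
$\sum_v b(v)=0$. Then $b$ is the boundary of a function $E(C)\to\Z_3$.
\end{lemma}

\begin{proof}
Choosing values one at a time along a spanning path, we obtain boundary $b$
everywhere except perhaps at the last vertex $u$. If no edge is negative,
then every boundary sums to zero, so the value at $u$ is also correct. If
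$C$ is negative, walk around it from $u$, assigning values $\pm1$ that
cancel at each intermediate vertex. This gives a function with boundary
$\pm2$ at $u$ and $0$ elsewhere, and adding a multiple of it corrects $u$.
\end{proof}

A $\Z_6$-near-flow $\phi$ has even boundary at every vertex. In a cubic
graph, the edges on which $\phi$ is odd therefore form disjoint cycles. Let
$\nu(\phi)$ be the number of these cycles that are negative. We call $\phi$
\emph{proper} if
\[
  \partial\phi(r)=0\quad\Longleftrightarrow\quad \nu(\phi)\text{ is even}.
\]
This property is unaffected by switching.

\begin{lemma}\label{lem:mod}
Every $3$-edge-connected cubic bidirected graph $G$, with any root $r$, has
a proper nowhere-zero $\Z_6$-near-flow.
\end{lemma}

\begin{proof}
Choose a cycle $C_1$, negative if possible. Extend it to a list
$C_1,\dots,C_t$ by Lemma~\ref{lem:list}, and put $F=\bigcup_i E(C_i)$. By
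switching, we may assume that no positive $C_i$ has a negative edge, and
that $G$ has no negative edge if it is balanced. Define $b:V\to\Z_3$ to be
zero everywhere, except that $b(r)=2$ if the list has an odd number of
negative cycles.

We construct $\phi_3:E\to\Z_3$ that has boundary $b$ and is nonzero outside
$F$. Start with $\phi_3=1$. For $k=t,\dots,1$ in turn, we make
$\partial\phi_3=b$ on $V(C_k)$, changing only edges of $C_k$ and edges from
$C_k$ to $C_1\cup\dots\cup C_{k-1}$. Such changes do not disturb the
vertices already treated. By Lemma~\ref{lem:cycle}, the edges of $C_k$
suffice if $C_k$ is a negative cycle or if
\begin{equation}\label{eq:sum}
  \sum_{v\in V(C_k)}\bigl(b(v)-\partial\phi_3(v)\bigr)=0 .
\end{equation}
For $k\ge2$ we can first arrange \eqref{eq:sum} by choosing nonzero values
on two edges from $C_k$ to $C_1\cup\dots\cup C_{k-1}$, because every element
of $\Z_3$ is a sum of two nonzero elements. If $k=1$ and $C_1$ is positive,
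then $G$ has no negative edge and $b=0$. In this case $\partial\phi_3$ sums
to zero over $V$ and vanishes outside $C_1$, so \eqref{eq:sum} already
holds.

Finally, let $\phi:E\to\Z_6$ be congruent to $\phi_3$ modulo 3 and odd
exactly on $F$. Then $\phi$ is nowhere-zero, and its boundary is even and
congruent to $b$ modulo 3. Hence $\phi$ is a proper near-flow.
\end{proof}

\section{Lifting with a perfect matching}\label{sec:lift}

A component of a graph is \emph{odd} if it has an odd number of vertices.

\begin{theorem}[Tutte \cite{Tutte}]\label{thm:tutte}
A graph $G$ has a perfect matching if and only if $G-X$ has at most $|X|$
odd components for every $X\subseteq V(G)$.
\end{theorem}

In a graph with edge weights, we write $d(v)$ for the total weight of the
edges at a vertex $v$, and $d(K)$ for the total weight of the edges with
exactly one end in a subgraph $K$.

\begin{lemma}\label{lem:pm}
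Let $G^*$ be a subdivision of a cyclically $5$-edge-connected cubic graph,
with $|V(G^*)|$ even, and let $r\in V(G^*)$. Suppose that $G^*$ has positive
integer edge weights with $d(r)\in\{4,6,8\}$ and $d(v)=6$ for all $v\neq r$.
Then $G^*$ has a perfect matching.
\end{lemma}

\begin{proof}
Let $X\subseteq V(G^*)$, and let $q$ be the number of odd components of
$G^*-X$. Each odd component $K$ is of one of three kinds.
\begin{itemize}
\item $K$ is a tree. Its colour classes $A,B$ can be named so that
  $|A|>|B|$, and then $d(K)\ge\sum_{v\in A}d(v)-\sum_{v\in B}d(v)$. This is
  at least 6 if $r\notin V(K)$, and at least 4 otherwise.
\item Both $K$ and $G^*-V(K)$ contain a cycle. Then at least five edges
  leave $K$. Since every $d(v)$ is even, so is $d(K)$, and thus $d(K)\ge6$.
\item $K$ contains a cycle and $G^*-V(K)$ does not. At most one component is
  of this kind.
\end{itemize}
Every edge leaving a component ends in $X$, so
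\[
  6(q-1)-2\;\le\;\sum_K d(K)\;\le\;\sum_{v\in X}d(v)\;\le\;6|X|+2 .
\]
Hence $q<|X|+2$. As $|V(G^*)|$ is even, $q$ and $|X|$ have the same parity.
So $q\le|X|$, and Theorem~\ref{thm:tutte} applies.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $G$ be a cyclically $5$-edge-connected cubic bidirected graph with a
proper nowhere-zero $\Z_6$-near-flow $\phi$. Then $G$ has an integer
near-flow $\psi$ with $0<|\psi(e)|<6$ for every edge $e$.
\end{lemma}

\begin{proof}
Give each half-edge $h$ the weight $w(h)\in\{1,\dots,5\}$ that represents
$\tau(h)\phi(e_h)$, and put $d(v)=\sum_{h\in H_v}w(h)$. Then $d(v)\ge3$ and
$d(v)\equiv\partial\phi(v)\pmod 6$. Switching at $v$ replaces $d(v)$ by
$18-d(v)$ and leaves the other sums alone, so we may assume that $d(v)\le9$
for all $v$. Now $d(r)\in\{4,6,8\}$ and $d(v)=6$ for $v\neq r$.

The halves of a negative edge have equal weights, and we give the edge this
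common weight. The halves of a positive edge have weights summing to 6; we
subdivide the edge, so that each half becomes an edge with its own weight.
Call the resulting weighted graph $G^*$. Each new vertex $v$ has $d(v)=6$.

Let $G^*$ have $n$ vertices and total edge weight $W$. Summing $d$ over the
vertices and halving gives
\[
  W=3n+\tfrac12\bigl(d(r)-6\bigr).
\]
Each positive edge of $G$ contributes 6 to $W$. So $W$ has the parity of the
number of negative edges on which $\phi$ is odd, which is the parity of
$\nu(\phi)$. Since $\phi$ is proper, $\frac12(d(r)-6)$ has this parity too.
Thus $n$ is even, and $G^*$ has a perfect matching by Lemma~\ref{lem:pm}.

Subtract 6 from the weight of each edge in the matching. The new weights
$w'$ lie in $\{\pm1,\dots,\pm5\}$. They sum to $0$ or $\pm2$ at $r$, and to
$0$ at every other vertex of $G^*$. In particular, the halves of a positive
edge of $G$ now have opposite weights, while those of a negative edge still
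have equal weights. Therefore $\psi(e_h)=\tau(h)w'(h)$ is well defined.
Since $\partial\psi(v)=\sum_{h\in H_v}w'(h)$, it is the required near-flow.
\end{proof}

\section{Removing the boundary at the root}\label{sec:repair}

This is the only step that uses flow-admissibility.

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
We may assume that $\psi$ is not already a flow. After reversing edges and
possibly switching at $r$, we have $\psi(e)\ge1$ for every $e$, and
$\partial\psi(r)=-2$.

Let $\chi_v\in\Z^V$ be the unit vector at $v$. For an edge $e$ with halves
$h\in H_u$ and $h'\in H_v$, put $a_e=\tau(h)\chi_u$ and
$b_e=\tau(h')\chi_v$. Then $\partial f=\sum_e f(e)(a_e+b_e)$ for every
$f:E\to\Z$. Form a digraph whose nodes are the $2|V|$ vectors $\pm\chi_v$,
with the two arcs
\[
  -a_e\longrightarrow b_e
  \qquad\text{and}\qquad
  -b_e\longrightarrow a_e
\]
for each edge $e$. On both arcs, the head minus the tail is $a_e+b_e$.

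Suppose that there is a directed path from $-\chi_r$ to $\chi_r$, and let
$g(e)\in\{0,1,2\}$ count the arcs of $e$ that it uses. Summing head minus
tail along the path gives $\partial g=2\chi_r$. So $\psi+g$ is a flow with
values in $\{1,\dots,k+1\}$, as required.

Suppose instead that there is no such path. For a node $a$, let $\rho(a)=1$
if $a$ is reachable from $-\chi_r$, and $\rho(a)=0$ otherwise. Define
$y\in\{-1,0,1\}^V$ by $y(v)=\rho(\chi_v)-\rho(-\chi_v)$. Then $y(r)=-1$, and
$y\cdot a=\rho(a)-\rho(-a)$ for every node $a$. Since $\rho$ never decreases
along an arc,
\[
  c(e):=y\cdot(a_e+b_e)
  =\bigl(\rho(b_e)-\rho(-a_e)\bigr)+\bigl(\rho(a_e)-\rho(-b_e)\bigr)\ge0
\]
for every edge $e$. Moreover, every $f:E\to\Z$ satisfies
\begin{equation}\label{eq:dual}
  \sum_{e\in E}c(e)f(e)=y\cdot\partial f .
\end{equation}
For $f=\psi$ the right side is 2, so $1\le\sum_e c(e)\le2$. Let
$S=\{v:y(v)\neq0\}$, a set that contains $r$. Every edge with exactly one
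end in $S$ has $c(e)=1$, so 3-edge-connectivity forces $S=V$. But then every
$c(e)$ is even, and hence $c$ is nonzero on exactly one edge. By
\eqref{eq:dual}, every integer flow vanishes on that edge. This contradicts
flow-admissibility.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be as in the theorem, and choose any orientation and any root. In a
cubic graph, a set of $m\ge1$ vertices inducing a forest is left by at least
$3m-2(m-1)\ge3$ edges. An edge-cut of size at most two would therefore have
a cycle on each side, so $G$ is 3-edge-connected. By Lemma~\ref{lem:mod},
$G$ has a proper nowhere-zero $\Z_6$-near-flow. By Lemma~\ref{lem:lift}, it
has an integer near-flow with values in $\{\pm1,\dots,\pm5\}$.
Theorem~\ref{thm:repair} with $k=6$ now gives a nowhere-zero 8-flow.
\end{proof}

\end{document}
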